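\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\H{\mathbb{H}}
\def\P{\mathbb{P}}
\def\B{\mathbb{B}}
\def\one{\mathsf{1}}
\def\eps{\varepsilon}
\def\bs{\boldsymbol}
\def\id{\mathrm{id}}
\def\cembed{\overset{\mathrm{c}}{\hookrightarrow}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\LF}{LF}

\begin{document}
\title{Random Parents and Free Spaces over Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gartland proved that an infinite hyperbolic group embeds stochastically into an $\R$-tree, that its Lipschitz free space is isomorphic to $\ell^1$, and hence that it acts properly on $\ell^1$ by uniformly Lipschitz affine maps. We derive this directly from the definition of hyperbolicity. Each vertex of the Cayley graph picks a random parent, the ancestral lines of adjacent vertices merge in bounded expected time, and the differences between vertices and their average parents form an $\ell^1$-basis. We also give short proofs of the other four main theorems of Gartland's article, removing a compactness or properness hypothesis from two of them.
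\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A pointed metric space $X$ spans a Banach space $\LF(X)$, its \emph{Lipschitz free space}, on which Lipschitz maps from $X$ become linear. Free spaces over trees are $L^1$-spaces \cite{Godard}, so one may try to identify $\LF(X)$ by comparing $X$ with a random tree. The comparison is made through a \emph{stochastic biLipschitz embedding}, or \emph{stochastic embedding} for short. This is a random basepoint-preserving map $\phi:X\to Y$ such that, for some $L<\infty$ and all $x,y\in X$,
\begin{itemize}
\item $d_Y(\phi(x),\phi(y))\geq L^{-1}d_X(x,y)$ almost surely, and
\item $\E[d_Y(\phi(x),\phi(y))]\leq Ld_X(x,y)$.
\end{itemize}

Gartland \cite{Gar} developed this notion for infinite spaces and used it to show that $\LF(\Gamma)$ is isomorphic to $\ell^1$ for every infinite hyperbolic group $\Gamma$. That proof places $\Gamma$ in $\H^n$ by the Bonk--Schramm theorem \cite{BS}, maps a snowflake of the boundary randomly into an ultrametric space, and returns to the interior through hyperbolic fillings. A random extension operator then makes $\LF(\Gamma)$ complemented in $L^1$, and the Radon--Nikodym property and the Lewis--Stegall theorem identify it as $\ell^1$.

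Our main purpose is to replace this chain by a one-page argument inside the Cayley graph. It produces the random tree and the isomorphism explicitly, and it uses neither a boundary nor any structure theory of Banach spaces.

\subsection{Results and Plan of the Proofs}
We prove all five main theorems of \cite{Gar} and keep their letters. Definitions are collected in \S\ref{s:prelims}, and $\approx$ denotes linear isomorphism. The theorem on groups, Theorem~\ref{thm:E}, needs only \S\ref{s:graphs} and the formal argument in \S\ref{s:actions}.

The first theorem is proved in \cite{Gar} for proper spaces. The version below confirms the expectation of \cite[Remark~3.4]{Gar} that separability suffices.

\begin{thm}[\S\ref{ss:general}]\label{thm:A}
Let $X$ be an infinite, separable, pointed metric space that embeds stochastically into an $\R$-tree. Then $\LF(X)\approx\ell^1$ if the completion of $X$ is purely $1$-unrectifiable, and $\LF(X)\approx L^1$ otherwise.
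\end{thm}

Its proof rests on an averaging formula for Lipschitz extension in trees. In \cite{Gar} the other four theorems depend on Theorem~\ref{thm:A}; here none of them does. For the next two, we join each point to the basepoint by a random path and take expectations (Lemma~\ref{lem:routes}). The first of them contains the compact case stated in \cite{Gar}.

\begin{thm}[\S\ref{s:ultra}]\label{thm:B}
Let $(X,d)$ be an infinite, bounded, separable, pointed metric space of finite Nagata dimension, and let $0<\alpha<1$. Then $(X,d^\alpha)$ embeds stochastically into an ultrametric space, and $\LF(X,d^\alpha)\approx\ell^1$.
\end{thm}

\begin{thm}[\S\ref{s:log}]\label{thm:C}
Let $X$ be a visual hyperbolic space whose boundary embeds log-stochastically into a bounded ultrametric space. Let $A$ be an infinite, uniformly discrete, locally finite, pointed metric space with a rough biLipschitz embedding into $X$. Then $A$ embeds stochastically into an $\R$-tree, and $\LF(A)\approx\ell^1$.
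\end{thm}

The last two theorems follow from the construction in \S\ref{s:graphs}. For $\H^n$ we apply it to a net. A Lipschitz function vanishing on the net becomes a Euclidean Lipschitz function when divided by the conformal factor, so no decomposition into local pieces is needed.

\begin{thm}[\S\ref{s:Hn}]\label{thm:D}
$\LF(\H^n)\approx\LF(\R^n)$ for every $n\geq2$.
\end{thm}

\begin{thm}[\S\ref{s:graphs} and \S\ref{s:actions}]\label{thm:E}
Let $\Gamma$ be an infinite hyperbolic group with the word metric of any finite generating set. Then $\Gamma$ embeds stochastically into an $\R$-tree, $\LF(\Gamma)\approx\ell^1$, and $\Gamma$ acts on $\LF(\Gamma)$ by affine isometries so that the orbit map of $0$ is an isometric embedding. Consequently, all hyperbolic groups act properly on $\ell^1$ by uniformly Lipschitz affine maps.
\end{thm}

\subsection{Relation to Earlier Work}
The geometry in \S\ref{s:graphs} is modelled on Mineyev's bicombing \cite{Min}, which is built by stepping between concentric spheres and averaging over overlapping sets. We sample where Mineyev averages, and a Doeblin-type coupling replaces the estimates on chains. The isomorphism $\LF(\Gamma)\approx\ell^1$ could also be deduced from Mineyev's bounded area theorem together with (P1) below. Section~\ref{s:graphs} uses neither, and it gives the random tree as well. Vergara \cite{Ver} used the bicombing to obtain proper actions on subspaces of $L^1$.

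Our basis is an infinite version of the \emph{stochastic bases} of Medina and Tresch \cite{MT}, who related such bases to random trees and constructed them for finite hyperbolic approximations of doubling spaces. Earlier, Krauthgamer and Lee \cite{KL} obtained random tree-like approximations of hyperbolic spaces by boundary methods. Proper uniformly Lipschitz actions on $\ell^1$ were constructed by Dru\c{t}u and Mackay \cite{DM} for residually finite hyperbolic groups, and by Gartland, Vergara and Zheng \cite{GVZ} for finitely generated groups with Property~A. The latter construction changes the word metric by a concave gauge, so it does not identify $\LF(\Gamma)$ itself.

We claim no new idea for the embedding in Theorem~\ref{thm:B}. Random partitions were derived from Nagata covers in \cite{NS}, and Bartal's multiscale method \cite{Bartal} was applied to snowflakes in \cite{GVZ,AM}. Section~\ref{s:ultra} is a short form of that argument, arranged to yield the isomorphism too. Other borrowed ideas are credited where they occur.

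\section{Preliminaries}\label{s:prelims}

\subsection{Free Spaces}
Let $X$ have basepoint $o$. The real Lipschitz functions vanishing at $o$, normed by the Lipschitz constant, form the space $\Lip_0(X)$. The space $\LF(X)$ is the closed span of the evaluations $\delta_x$ in $\Lip_0(X)^*$, and its dual is $\Lip_0(X)$. We have $\delta_o=0$ and $\|\delta_x-\delta_y\|=d(x,y)$. A Lipschitz map $f$ from $X$ to a Banach space with $f(o)=0$ has a \emph{linearization} $\delta_x\mapsto f(x)$ of norm $\Lip(f)$. The isomorphism class of $\LF(X)$ is unaffected by moving the basepoint, by completion, or by a biLipschitz change of metric. See \cite[Chapter~3]{Weaver}.

We write $V\cembed W$ if $\id_V$ factors through $W$, that is, if $V$ is isomorphic to a complemented subspace of $W$. Theorems~\ref{thm:A}--\ref{thm:D} use two classical results of Pe\l czy\'nski \cite{Pel}.
\begin{itemize}
\item[(P1)] If $V\cembed\ell^1$ and $V$ is infinite-dimensional, then $V\approx\ell^1$.
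\item[(P2)] If $V\cembed W\cembed V$ and $V$ is isomorphic to its countable $\ell^1$-sum $\ell^1(V)$, then $V\approx W$.
\end{itemize}

\subsection{Metric Spaces and Random Maps}
For a \emph{random map} $\phi$, each $\phi(x)$ is required to be measurable and essentially separably valued, and the basepoint is preserved almost surely. A \emph{log-stochastic embedding} is defined like a stochastic embedding, with the upper bound weakened to $\E[\log d_Y(\phi(x),\phi(y))]\leq\log(Ld_X(x,y))$ for $x\neq y$. A map $f$ is a \emph{rough biLipschitz embedding} if $L^{-1}d(x,y)-K\leq d(f(x),f(y))\leq Ld(x,y)+K$ for some constants $K,L$.

A metric space is \emph{uniformly discrete} if its nonzero distances are bounded away from $0$, and \emph{locally finite} if its balls are finite. It is \emph{purely $1$-unrectifiable} if it contains no biLipschitz copy of a subset of $\R$ of positive measure. It is an \emph{$\R$-tree} if any two points $x,y$ are joined by a unique arc $[x,y]$ and this arc is a geodesic. It has \emph{finite Nagata dimension} if there are $n,\gamma$ such that, for each $s>0$, it has a cover by sets of diameter at most $\gamma s$, at most $n+1$ of which meet any given set of diameter at most $s$.

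\subsection{Hyperbolicity}
Put $|x|=d(o,x)$ and $(x|y)=\frac12(|x|+|y|-d(x,y))$. The space $X$ is \emph{$\delta$-hyperbolic} if $(x|z)\geq\min\{(x|y),(y|z)\}-\delta$ for all $x,y,z$ and every choice of $o$. Applying this twice gives
\begin{equation}\label{eq:chain}
(u|v)\geq\min\{(u|x),(x|y),(y|v)\}-2\delta .
\end{equation}

The remaining notions, taken from \cite{BS}, occur only in Theorem~\ref{thm:C}. The boundary $\partial X$ consists of the sequences with $(x_i|x_j)\to\infty$, two being identified when $(x_i|y_i)\to\infty$. For $\xi,\eta\in\partial X$, the product $(\xi|\eta)$ is the supremum of $\liminf_i(x_i|y_i)$ over representatives. By \eqref{eq:chain}, any representatives give this value to within $2\delta$. The boundary carries a \emph{visual metric}, comparable to $e^{-\eps(\xi|\eta)}$ for some $\eps>0$. The space $X$ is \emph{visual} if, for some $K$, it is covered by \emph{$K$-rough rays}, meaning maps $c:[0,\infty)\to X$ with $c(0)=o$ and $\big|d(c(s),c(t))-|s-t|\big|\leq K$.

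\section{Random Trees in Hyperbolic Graphs}\label{s:graphs}

Let $X$ be the vertex set of a connected graph of bounded degree, with path metric $d$ and basepoint $o$. Assume that $X$ is $\delta$-hyperbolic for an integer $\delta\geq1$, and let $N$ bound the cardinality of closed balls of radius $5\delta$.

\begin{theorem}\label{thm:graph}
The space $X$ embeds stochastically into an $\R$-tree, and there is an isomorphism $G:\LF(X)\to\ell^1(X\setminus\{o\})$ with $\|G\|\leq2N^2+1$ and $\|G^{-1}\|\leq5\delta$.
\end{theorem}

For $x\neq o$, let $h(x)$ be the largest multiple of $3\delta$ strictly less than $|x|$. The set of \emph{possible parents} of $x$ is
\[
P(x)=\{z\in X:\ |z|=h(x),\ (x|z)\geq h(x)-\delta\}.
\]
Each $z\in P(x)$ satisfies $d(x,z)\leq|x|-h(x)+2\delta\leq5\delta$, so $\#P(x)\leq N$. Call $x,y\neq o$ \emph{close} if $h(x)=h(y)\leq(x|y)$. Every $x\neq o$ is close to itself. Hyperbolicity enters only through the next lemma.

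\begin{lemma}\label{lem:close}
If $x,y$ are close, then $P(x)\cap P(y)\neq\emptyset$, and any $u\in P(x)$ and $v\in P(y)$ are equal or close.
\end{lemma}

\begin{proof}
Put $h=h(x)=h(y)$, and let $z$ be the vertex with $|z|=h$ on a geodesic from $o$ to $x$. Then $(x|z)=h$ and $(y|z)\geq\min\{(y|x),(x|z)\}-\delta=h-\delta$, so $z\in P(x)\cap P(y)$. If $h=0$, then $u=v=o$. Otherwise $h(u)=h(v)=h-3\delta\leq(u|v)$ by \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Choose a parent $p(x)\in P(x)$ uniformly at random, independently for all $x\neq o$. The edges $\{x,p(x)\}$ form a tree on $X$ rooted at $o$. Let $\Lambda(x)=\{x,p(x),p(p(x)),\dots\}\setminus\{o\}$ be the ancestral line of $x$. It depends only on the choices made at vertices $z$ with $|z|\leq|x|$. The path metric of the tree is $\tau(x,y)=\#(\Lambda(x)\triangle\Lambda(y))$, and $d\leq5\delta\tau$.

\emph{The embedding.} We show by induction on $h(x)$ that $\E[\tau(x,y)]\leq2N^2$ for distinct close $x,y$. By Lemma~\ref{lem:close}, their parents coincide with probability at least $N^{-2}$. Otherwise the parents form a close pair $u,v$ with $h(u)<h(x)$, and for each such pair $\tau(u,v)$ is independent of $(p(x),p(y))$. Hence
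\[
\E[\tau(x,y)]\leq2+(1-N^{-2})\,2N^2=2N^2 .
\]

Now let $x,y$ be adjacent in the original graph, with $|y|\leq|x|$. Then $|y|\geq h(x)$ and $(x|y)\geq|y|-\frac12$. If $|y|>h(x)$, then $x,y$ are close. If $|y|=h(x)$, then $y\in P(x)$, so $p(x)$ and $y$ are equal or close by Lemma~\ref{lem:close} for the pair $x,x$. Conditioning on $p(x)$ in the second case, we get $\E[\tau(x,y)]\leq2N^2+1$ in both. Summing along geodesics yields
\begin{equation}\label{eq:stretch}
\E[\tau(x,y)]\leq(2N^2+1)\,d(x,y)\qquad(x,y\in X).
\end{equation}
For a fixed target, take the tree of finite strings in $X$ beginning with $o$, each joined to its one-term extensions by unit intervals. The random map $x\mapsto(o,\dots,p(x),x)$ is isometric for $\tau$, so it is a stochastic embedding of $(X,d)$.

\emph{The isomorphism.} Let $(e_x)$ be the unit vector basis of $\ell^1(X\setminus\{o\})$, and set
\[
G\delta_x=\E[\one_{\Lambda(x)}],\qquad Be_x=\delta_x-\frac1{\#P(x)}\sum_{z\in P(x)}\delta_z .
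\]
Since $\|G\delta_x-G\delta_y\|_1\leq\E[\tau(x,y)]$ and $\|Be_x\|\leq5\delta$, these formulas define operators with $\|G\|\leq2N^2+1$ and $\|B\|\leq5\delta$. Taking expectations in $\one_{\Lambda(x)}-\one_{\Lambda(p(x))}=e_x$, and using that $\Lambda(z)$ is independent of $p(x)$ for $z\in P(x)$, gives $GBe_x=e_x$. Thus $GB=\id$, and $B$ has closed range. By induction on $|x|$, this range contains every $\delta_x$. Therefore $B$ is onto and $G=B^{-1}$.
\end{proof}

\section{From Stochastic Embeddings to Free Spaces}\label{s:free}

This section has two independent parts. The first abstracts the operators $G$ and $B$ for use in Theorems~\ref{thm:B} and~\ref{thm:C}. The second proves Theorem~\ref{thm:A}.

\subsection{Averaging Random Routes}
Let $(X,d,o)$ be a pointed metric space and $Q\ni o$ a countable subset. A \emph{route} to $x\in X$ is a sequence $\bs x=(x_k)_{k\geq0}$ in $Q$ with $x_0=o$, $x_k\to x$ and $\sum_kd(x_k,x_{k+1})<\infty$. If two routes first differ at index $m+1$, put
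\[
\tau(\bs x,\bs y)=\sum_{k\geq m}\big(d(x_k,x_{k+1})+d(y_k,y_{k+1})\big),
\]
and put $\tau(\bs x,\bs x)=0$. Then $\tau(\bs x,\bs y)\geq d(x,y)$. For a finite counterpart of the next lemma, see \cite[Corollary~4.10]{Sch}.

\begin{lemma}\label{lem:routes}
Let $X$ be infinite. Suppose that, on one probability space, each $x\in X$ is given a random route $\bs x$ to $x$ with measurable terms. Suppose that the route to $o$ is constant and that $\E[\tau(\bs x,\bs y)]\leq Ld(x,y)$ for all $x,y$. Then $X$ embeds stochastically into an $\R$-tree, and $\LF(X)\approx\ell^1$.
\end{lemma}

\begin{proof}
In the tree of finite strings in $Q$ beginning with $o$, give the edge from $(o,\dots,u)$ to $(o,\dots,u,v)$ length $d(u,v)$. Collapsing edges of length zero and completing gives a separable $\R$-tree. Send $x$ to the limit of the initial strings of $\bs x$. The images of $x$ and $y$ are at distance $\tau(\bs x,\bs y)$, so this is a stochastic embedding.

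Define $G:\LF(X)\to\ell^1(Q\times Q)$ and $B:\ell^1(Q\times Q)\to\LF(X)$ by
\[
G\delta_x=\E\Big[\sum_kd(x_k,x_{k+1})\,e_{(x_k,x_{k+1})}\Big],\qquad
Be_{(u,v)}=\frac{\delta_v-\delta_u}{d(u,v)},
\]
with $Be_{(u,u)}=0$. Common initial steps cancel, so $\|G\delta_x-G\delta_y\|_1\leq\E[\tau(\bs x,\bs y)]$ and $\|G\|\leq L$. Also $\|B\|\leq1$, and $BG\delta_x=\delta_x$ by telescoping. Apply (P1).
\end{proof}

\subsection{Arbitrary Embeddings into $\R$-Trees}\label{ss:general}
Matou\v{s}ek \cite{Mat} proved that Banach-valued Lipschitz maps extend from subsets of trees. We need the extension to depend measurably on the data, so we give a formula. It adapts the averaging of nearest-point maps used by Johnson, Lindenstrauss and Schechtman \cite{JLS} in normed spaces.

Let $S=\{s_0,s_1,\dots\}$ be a subset of an $\R$-tree $T$, let $\rho=\dist(\cdot,S)$, and let $f$ be a $1$-Lipschitz map from $S$ to a Banach space. Set
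\[
i(k,t)=\min\{i:d(t,s_i)<2\rho(t)+1/k\},\qquad g(t)=\lim_{k\to\infty}f(s_{i(k,t)}).
\]
The limit exists because $i(k,t)$ is nondecreasing and bounded if $\rho(t)>0$, while $s_{i(k,t)}\to t$ if $\rho(t)=0$. The map $g$ is Borel and separably valued, extends $f$, and satisfies
\begin{equation}\label{eq:g}
\|g(u)-g(v)\|\leq d(u,v)+2\rho(u)+2\rho(v).
\end{equation}
Let $I_t$ be the subarc of $[t,s_0]$ of length $\rho(t)$ starting at $t$. Let $\mu_t$ be normalized length on $I_t$, or the point mass at $t$ if $\rho(t)=0$.

\begin{lemma}\label{lem:extend}
The map $F(t)=\int g\,d\mu_t$ is a $21$-Lipschitz extension of $f$.
\end{lemma}

\begin{proof}
Clearly $F=f$ on $S$. Let $\eta=d(t,t')$, and assume $r=\rho(t)\geq\rho(t')$. By \eqref{eq:g}, $\|g(u)-g(v)\|\leq10r+\eta$ for $u\in I_t$ and $v\in I_{t'}$. This suffices if $r\leq2\eta$, so let $r>2\eta$.

The arcs $[t,s_0]$ and $[t',s_0]$ merge within distance $\eta$ of both $t$ and $t'$, and $\rho(t')\geq r-\eta$. Hence $I_t\cap I_{t'}$ has length at least $r-2\eta$, and both measures have density at least $1/r$ there. Cancelling their common part leaves two measures of equal mass at most $2\eta/r$. Thus $\|F(t)-F(t')\|\leq(2\eta/r)(10r+\eta)\leq21\eta$.
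\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $(\phi_\omega:X\to T)_{\omega\in\Omega}$ be the embedding, and let $Q=\{x_0=o,x_1,\dots\}$ be dense in $X$, so that $\LF(Q)=\LF(X)$. Restrict $\phi$ to $Q$. After rescaling, discarding a null set and passing to a subtree, we may assume that $T$ is separable and that every $\phi_\omega$ is noncontracting and basepoint-preserving.

Lemma~\ref{lem:extend} extends $\phi_\omega(x_i)\mapsto\delta_{x_i}$ to a map $F_\omega:T\to\LF(X)$. The functions $\rho$, $i(k,\cdot)$ and $g$ are jointly measurable in $(\omega,t)$. If $c_t$ parametrizes the arc from $t$ to the basepoint by length, then $F_\omega(t)=\int_0^1g_\omega(c_t(\lambda\rho_\omega(t)))\,d\lambda$, which is measurable in $\omega$. The linearizations $\widehat F_\omega$ therefore define an operator
\[
R:L^1(\Omega;\LF(T))\to\LF(X),\qquad R\nu=\E[\widehat F_\omega(\nu_\omega)],
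\]
of norm at most $21$, first on simple functions with finitely supported values and then by density. It is a left inverse of the bounded operator $\delta_x\mapsto(\delta_{\phi_\omega(x)})_\omega$, $x\in Q$. Since $\LF(T)$ is an $L^1$-space \cite[Corollary~3.3]{Godard}, so is $L^1(\Omega;\LF(T))$. A separable subspace of an $L^1$-space lies in a separable $L^1$-subspace, so $\LF(X)\cembed L^1$.

The last step follows \cite[\S2.3]{Gar}. We may assume $X$ complete. If $X$ is purely $1$-unrectifiable, then $\LF(X)$ has the Radon--Nikodym property \cite[Theorem~C]{AGPP}. An infinite-dimensional complemented subspace of $L^1$ with this property is isomorphic to $\ell^1$, by the Lewis--Stegall theorem \cite[Theorem~IV.5.3]{DU}.

Otherwise there is a biLipschitz embedding $j:K\to X$ of a compact set $K\subseteq\R$ of positive measure, and $\LF(K)\approx L^1$ \cite[Corollary~3.4]{Godard}. Choose basepoints that $j$ preserves. Extend $j^{-1}$ to a Lipschitz function $X\to\R$ by McShane's theorem, and extend $t\mapsto\delta_t$ to a Lipschitz map $\R\to\LF(K)$, affine on bounded gaps and constant on unbounded ones. Linearizing the composite shows that $\LF(K)\cembed\LF(X)$. Now (P2) gives $\LF(X)\approx L^1$.
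\end{proof}

\section{Snowflakes and Ultrametric Spaces}\label{s:ultra}

We enlarge the members of a Nagata cover by a random radius, in the manner of \cite{CKR}, and assign each point to the first member that reaches it.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Rescale so that $\diam X\leq1$. For $k\geq1$, take a Nagata cover by nonempty sets at scale $s=2^{-k}$, with constants $n,\gamma$. It is countable because $X$ is separable. List it as $C^k_1,C^k_2,\dots$ and choose $q^k_i\in C^k_i$, arranging that $q^k_1=o$. Let $Q$ be the set of all these points. Choose $\theta$ uniformly in $(0,\frac13)$. For $x\in X$, put $x_0=o$ and
\[
x_k=q^k_i,\quad\text{where $i$ is least with }\dist(x,C^k_i)\leq\theta2^{-k}.
\]
Each $x_k$ is a right-continuous step function of $\theta$, and $d(x,x_k)\leq(\gamma+1)2^{-k}$. So $\bs x$ is a route to $x$ in $(X,d^\alpha)$, constant if $x=o$.

Let $t=d(x,y)>0$. We claim that $\P(x_k\neq y_k)\leq3(n+1)t/s$, where $s=2^{-k}$. We may assume $t\leq s/3$. The balls of radius $s/3$ about $x$ and $y$ then have a union of diameter at most $s$, which meets at most $n+1$ members of the cover. If $x_k\neq y_k$, then $\theta s$ lies between $\dist(x,C)$ and $\dist(y,C)$ for one of these members $C$. For each $C$ this has probability at most $3t/s$, which proves the claim.

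Give the set of sequences in $Q$ the separable ultrametric $\sigma(\bs u,\bs v)=\max\{2^{-k\alpha}:u_k\neq v_k\}$. Compute $\tau$ with respect to $d^\alpha$. Summing a geometric series gives $t^\alpha\leq\tau(\bs x,\bs y)\leq L_1\sigma(\bs x,\bs y)$, and the claim gives
\[
\E[\sigma(\bs x,\bs y)]\leq3(n+1)t\sum_{2^kt\leq1}2^{k(1-\alpha)}+\sum_{2^kt>1}2^{-k\alpha}\leq L_2t^\alpha,
\]
where $L_1,L_2$ depend only on $n,\gamma,\alpha$. Thus $x\mapsto\bs x$ is a stochastic embedding into an ultrametric space, and Lemma~\ref{lem:routes} shows that $\LF(X,d^\alpha)\approx\ell^1$.
\end{proof}

\section{log-Stochastic Embeddings of Boundaries}\label{s:log}

A random ultrametric on the boundary prescribes how far to glue rays together. This gives a random tree with leaf set $A$. We extract routes in $A$ from it by the halving idea behind Gupta's removal of Steiner points \cite{Gupta}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
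Let $f:A\to X$ and $\psi:\partial X\to U$ be the given embeddings, with $U$ rescaled so that $\diam U\leq1$. All $O(1)$ terms below have deterministic bounds independent of $a,b\in A$.

\emph{The tree.} Put $h_a=|f(a)|$. Choose a $K$-rough ray $c_a$ through $f(a)$, and let $\xi_a\in\partial X$ be the class of $(c_a(i))_i$. For large $i$ we have $(f(a)|c_a(i))=h_a+O(1)$. Apply \eqref{eq:chain} to the two chains $f(a),c_a(i),c_b(i),f(b)$ and $c_a(i),f(a),f(b),c_b(i)$. Since $(f(a)|f(b))\leq\min\{h_a,h_b\}$, we obtain
\begin{equation}\label{eq:cone}
(f(a)|f(b))=\min\{h_a,h_b,(\xi_a|\xi_b)\}+O(1).
\end{equation}
Define the random numbers
\[
\beta_{ab}=-\eps^{-1}\log d_U(\psi(\xi_a),\psi(\xi_b))\in[0,\infty],\qquad M_{ab}=\min\{h_a,h_b,\beta_{ab}\}.
\]
If $\xi_a=\xi_b$, then $\beta_{ab}=(\xi_a|\xi_b)=\infty$. Otherwise, the hypothesis on $\psi$ says that $Y=\beta_{ab}-(\xi_a|\xi_b)$ satisfies $Y\leq O(1)$ almost surely and $\E[Y]\geq-O(1)$, whence $\E|Y|=O(1)$. In both cases \eqref{eq:cone} gives
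\begin{equation}\label{eq:M}
M_{ab}\leq(f(a)|f(b))+O(1)\ \text{ a.s.},\qquad\E[M_{ab}]\geq(f(a)|f(b))-O(1).
\end{equation}

Take an interval $[0,h_a+1]$ for each $a\in A$, and glue the intervals of $a$ and $b$ along $[0,M_{ab}]$. The ultrametric inequality gives $M_{ac}\geq\min\{M_{ab},M_{bc}\}$, so the gluings are consistent and produce an $\R$-tree $T$. Identify $a$ with the far end of its interval, which is a leaf. For $a\neq b$,
\[
d_T(a,b)=h_a+h_b+2-2M_{ab}\geq2.
\]
By \eqref{eq:M}, this is at least $d_X(f(a),f(b))-O(1)$ almost surely, and its mean is at most $d_X(f(a),f(b))+O(1)$. The additive errors can be absorbed because $d_T(a,b)\geq2$ and $A$ is uniformly discrete. As $A$ is countable, after discarding one null set we have, for some constant $L$,
\begin{equation}\label{eq:AT}
d_A(a,b)\leq Ld_T(a,b),\qquad\E[d_T(a,b)]\leq Ld_A(a,b)\qquad(a,b\in A).
\end{equation}

\emph{The routes.} For $v\in T$, let $\pi(v)$ be a nearest point of $A$ and $\rho(v)=d_T(v,\pi(v))$. Nearest points exist by \eqref{eq:AT} and local finiteness. Break ties by a fixed enumeration of $A$ starting with its basepoint $o$. Let $v_0$ be the point at distance $1$ from the leaf $o$, so that $\pi=o$ on $[v_0,o]$.

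Given $a\in A$, walk from $v_0$ towards $a$, letting $v_{k+1}$ be the point of $[v_k,a]$ at distance $\rho(v_k)/2$ from $v_k$. The walk converges to a point of $[v_0,a]$ at which $\rho=0$, and this can only be $a$. Hence $a_k=\pi(v_k)$ is eventually $a$. It defines a route $\bs a$ to $a$, constant if $a=o$. Its terms are measurable, since the distance from any leaf to $v\in[v_0,a]$ is a continuous function of $d_T(v_0,v)$ and finitely many of the $M_{bc}$. Since $\rho(v_{k+1})\leq\frac32\rho(v_k)$,
\[
d_T(a_k,a_{k+1})\leq\rho(v_k)+\tfrac12\rho(v_k)+\rho(v_{k+1})\leq6\,d_T(v_k,v_{k+1}).
\]

For $a\neq b$, let $v$ be the last common point of the two walks. The arcs $[v,a]$ and $[v,b]$ share length less than $\rho(v)/2$, so
\[
d_T(a,b)\geq d_T(v,a)+d_T(v,b)-\rho(v)\geq\tfrac12\big(d_T(v,a)+d_T(v,b)\big).
\]
The two routes agree as long as the walks do. Therefore
\[
\tau(\bs a,\bs b)\leq6L\big(d_T(v,a)+d_T(v,b)\big)\leq12L\,d_T(a,b).
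\]
By \eqref{eq:AT}, Lemma~\ref{lem:routes} applies with $Q=A$ and gives both conclusions.
\end{proof}

\section{The Free Space over $\H^n$}\label{s:Hn}

As in \cite{BLR,Gar}, we split a function into its values on a net and a remainder that vanishes there. We then move the whole remainder to a Euclidean ball by one multiplication. On the Euclidean side we use Kaufmann's results \cite[\S3]{Kau} that $V=\LF(\R^n)$ is isomorphic both to $\ell^1(V)$ and to the free space over a ball in $\R^n$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\B$ be the open Euclidean unit ball. Realize $(\H^n,d)$ on the same set, with length element $|dx|/w(x)$, where $w(x)=(1-|x|^2)/2$. In this proof $|\cdot|$ and $\nabla$ are Euclidean, the basepoint is $0$, and $\lesssim$ hides constants depending only on $n$. A locally Lipschitz function $f$ has Euclidean Lipschitz constant $\|\nabla f\|_\infty$ and hyperbolic Lipschitz constant $\|w\nabla f\|_\infty$. Since $|\nabla w|\leq1$, the function $\log w$ is $1$-Lipschitz on $\H^n$. Hence
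\begin{equation}\label{eq:local}
d(x,y)\leq2\quad\Longrightarrow\quad|x-y|\leq2e^2w(x).
\end{equation}

Let $A\ni0$ be a maximal subset of $\H^n$ with mutual distances at least $1$. By comparing volumes, balls of radius $3$ contain boundedly many points of $A$. Joining points of $A$ at distance at most $3$ gives a graph of bounded degree whose path metric lies between $d/3$ and $2d$. This graph is quasi-isometric to $\H^n$, hence hyperbolic \cite[Theorem~III.H.1.9]{BH}. By Theorem~\ref{thm:graph}, $\LF(A)\approx\ell^1$.

For $a\in A$, let $\varphi_a=\max\{0,1+\dist(\cdot,A)-d(\cdot,a)\}$, with hyperbolic distances. This function is $2$-Lipschitz on $\H^n$ and takes values in $[0,1]$. It vanishes on $A\setminus\{a\}$ and wherever $d(\cdot,a)\geq2$, and $\sum_a\varphi_a\geq1$. For a function $h$ whose domain contains $A$, put $\Psi h=\sum_ah(a)\varphi_a/\sum_a\varphi_a$. Then $\Psi h=h$ on $A$. Since $\Psi$ preserves constants, the quotient rule gives, for almost every $x$ and every $c\in\R$,
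\begin{equation}\label{eq:interp}
|\Psi h(x)-c|+w(x)|\nabla\Psi h(x)|\lesssim\max\{|h(a)-c|:a\in A,\ d(a,x)\leq2\}.
\end{equation}
We use this three times.
\begin{itemize}
\item For $h\in\Lip_0(A)$, take $c=h(a)$ with $d(a,x)\leq1$. Then $w|\nabla\Psi h|\lesssim\Lip(h)$.
\item For $f\in\Lip_0(\H^n)$, take $c=f(x)$. Then $u=f-\Psi f$ satisfies
\[|\nabla(wu)|\leq|u|+w|\nabla u|\lesssim\Lip(f).\]
\item For $g\in\Lip_0(\B)$, take $c=g(x)$. By \eqref{eq:local}, $v=g-\Psi g$ satisfies
\[w|\nabla(v/w)|\leq|\nabla v|+|v|/w\lesssim\Lip(g).\]
\end{itemize}
So we have bounded operators $\Lip_0(\H^n)\to\Lip_0(A)\oplus\Lip_0(\B)\to\Lip_0(\H^n)$ given by
\[
f\mapsto\big(f|_A,\ w(f-\Psi f)\big),\qquad(h,g)\mapsto\Psi h+\frac{g-\Psi g}{w}.
\]
Their composite is the identity, because $w(f-\Psi f)$ vanishes on $A$. Both are adjoints of operators between the free spaces, since each value of the output is a fixed finite linear combination of values of the input. Thus
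\[
\LF(\H^n)\cembed\LF(A)\oplus\LF(\B)\approx\ell^1\oplus V\cembed\ell^1(V)\approx V.
\]

Conversely, the two metrics are equivalent on $\{|x|\leq\frac12\}$, and $|x-y|\leq d(x,y)$ everywhere. Radial projection onto this ball is therefore a Lipschitz retraction of $\H^n$, and $V\cembed\LF(\H^n)$. Apply (P2).
\end{proof}

\section{Affine Actions on $\ell^1$}\label{s:actions}

The passage from the free space to the action is standard; compare \cite[\S7]{Gar}.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Apply Theorem~\ref{thm:graph} to the Cayley graph of $\Gamma$, based at the identity. This gives the stochastic embedding and an isomorphism $G:\LF(\Gamma)\to\ell^1$.

For $g\in\Gamma$, linearize $x\mapsto\delta_{gx}-\delta_g$ and add the constant $\delta_g$. The result is a $1$-Lipschitz affine map $\alpha(g)$ of $\LF(\Gamma)$ with $\alpha(g)\delta_x=\delta_{gx}$. The vectors $\delta_x$, which include $0$, have dense affine span. Hence $\alpha$ is an action, and it is isometric because $\alpha(g)^{-1}=\alpha(g^{-1})$ is also $1$-Lipschitz. The orbit map $g\mapsto\alpha(g)(0)=\delta_g$ is an isometric embedding.

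The conjugates $G\alpha(g)G^{-1}$ form an affine action on $\ell^1$ with Lipschitz constants at most $5\delta(2N^2+1)$. It is proper because $\|G\delta_g\|_1\geq|g|/(5\delta)$. For a finite group, the trivial action is proper.
\end{proof}

\end{document}
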